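\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sym}{\mathcal{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\av}{\widehat{\mathbb{E}}\,}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}{Fact}
\newtheorem{question}{Question}

\title{Computing PSD factorizations of unbounded rank\\ in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give two algorithms for PSD factorization whose running time is polynomial in the dimensions of the matrix, the PSD rank $r$, and the number of digits of accuracy. Both apply to matrices of ordinary rank $r(r+1)/2$. The first recovers the factorization when the row factors are random singular matrices of any given rank and the column factors are arbitrary. For rank-one row factors it needs only $O(r^2)$ rows, which is optimal up to a constant. The second works under a deterministic condition, a PSD analogue of separability. This condition holds, for instance, when $O(r^4)$ random rank-one factors are hidden among arbitrary ones. The main ingredient is a semidefinite program whose unique optimum is an \emph{exact} factorization, although its objective comes from a crude estimate.
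\end{abstract}

\section{Introduction}

Positive semidefinite (PSD) factorization is the noncommutative counterpart of nonnegative matrix factorization. Let $\Sym^r$ be the space of real symmetric $r\times r$ matrices, with inner product $\ip XY=\tr(XY)$, and let $\Sym^r_+$ be its PSD cone. The problem is the following.

\begin{quote}
Given a nonnegative matrix $M\in\R^{n\times m}$, find \emph{row factors} $A_i\in\Sym^r_+$ and \emph{column factors} $B_j\in\Sym^r_+$ with $M_{ij}=\ip{A_i}{B_j}$ for all $i,j$.
\end{quote}

The least possible $r$ is the \emph{PSD rank} of $M$; see the survey~\cite{survey}. A factorization of the slack matrix of a polytope gives a semidefinite lift of that polytope~\cite{FMPTW,GPT}. A factorization of a table of experimental outcome probabilities gives quantum states and a measurement that explain the experiment. In both applications one wants the factors themselves, and $r$ need not be small.

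For nonnegative factorization, Arora, Ge, Kannan and Moitra~\cite{AGKM} found two tractable cases. The first is constant rank. The second is the \emph{separable} case of Donoho and Stodden~\cite{DS}, where the running time is polynomial in the rank as well.

The first case has a PSD counterpart. Basu, Dinitz and Li~\cite{BDL} computed factorizations with entrywise error $\epsilon\|M\|_\infty$ in polynomial time for fixed $r$ and $\epsilon$, and asked for an exact algorithm. Shitov~\cite{Sh18} then showed that any fixed PSD rank can be recognized in polynomial time. The exponents in both results grow with $r$. Some restriction is unavoidable unless $\mathrm P=\mathrm{NP}$, since computing the PSD rank is complete for the existential theory of the reals~\cite{Sh17}. For larger $r$ there are local methods~\cite{VGG,Lahat}, but they are not known to find a factorization, even on random instances. This leaves the following question.

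\begin{question}\label{q:main}
Can PSD factorizations be computed to arbitrary precision in time polynomial in $n$, $m$ \emph{and} $r$, either on random instances or under an analogue of separability?
\end{question}

We answer both parts positively for matrices of rank $d:=\dim\Sym^r=r(r+1)/2$. This rank condition says that the row factors and the column factors each span $\Sym^r$, and it forces the PSD rank to equal $r$.

For invertible $G$, the factors $A_i'=GA_iG^T$ and $B_j'=G^{-T}B_jG^{-1}$ form an \emph{equivalent} factorization. We say that an algorithm \emph{recovers} a factorization if, given $M$ and $\epsilon\in(0,1)$, it returns $\hat A_i,\hat B_j\in\Sym^r_+$ such that, for some equivalent factorization and all $i,j$,
\[
\|\hat A_i-A_i'\|\le\epsilon\|A'_i\|,\qquad
\|\hat B_j-B_j'\|\le\epsilon\|B'_j\|,\qquad
|M_{ij}-\ip{\hat A_i}{\hat B_j}|\le\epsilon\|M\|_\infty .
\]
Here $\|\cdot\|$ is the Frobenius norm and $\|M\|_\infty=\max_{i,j}|M_{ij}|$.

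\begin{theorem}\label{thm:random}
There are absolute constants $C,r_0$ and an algorithm, running in time polynomial in $n,m,r$ and $\log(1/\epsilon)$, with the following property. Let $r\ge r_0$ and $1\le k<r$, and let
\[
A_i=\frac1k\sum_{l=1}^k g_{il}g_{il}^T ,
\]
where the $g_{il}$ are independent standard Gaussian vectors in $\R^r$. Suppose that $n\ge Cr^2$ if $k=1$, and that $n\ge r^C$ if $k>1$. Then with probability at least $0.99$, simultaneously for all $B_1,\dots,B_m\in\Sym^r_+$ that span $\Sym^r$, the algorithm (given $k$) recovers the factorization.
\end{theorem}

The column factors may depend on the rows, and they may have any ranks and any conditioning. By equivalence, the Gaussians may have any common nonsingular covariance. The bound $Cr^2$ is optimal up to the constant: with fewer than $d$ rows, $M$ does not determine a positive definite $B_j$ even when the $A_i$ are known.

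Our second result needs no randomness. Call a factorization \emph{normalized} if $\tr A_i=1$ for all $i$ and $\sum_jB_j=I$. Once the rows of a rank-$d$ matrix are scaled to sum to one, each of its size-$r$ factorizations is equivalent to a normalized one.

\begin{definition}\label{def:spread}
Let $0<\gamma\le1$. A finite set $\mathcal U$ of unit vectors in $\R^r$ is \emph{$\gamma$-spread} if $\max_{u\in\mathcal U}q(u)\ge\gamma(\E q^2)^{1/2}$ for every quartic form $q$ with $\E q=0$. The expectations are over the unit sphere. A normalized factorization is \emph{$\gamma$-separable} if its row factors include $uu^T$ for every $u$ in some $\gamma$-spread set. These rows are called \emph{anchors}.
\end{definition}

If the sphere is replaced by the $r$ coordinate vectors, a spread set must contain all of them. This is the usual separability condition for nonnegative factorizations.

\begin{theorem}\label{thm:separable}
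Let $M$ have rank $d$ and a $\gamma$-separable factorization of size $r$. A deterministic algorithm, given $\gamma$, recovers this factorization in time polynomial in $n,m,r,\log(1/\gamma)$ and $\log(1/\epsilon)$. Moreover, for an absolute constant $C$, a sample of $Cr^4$ independent uniform unit vectors is $\frac1{324}$-spread with probability at least $1-e^{-r^4}$.
\end{theorem}

The algorithm is not told which rows are anchors. There may be any number of other rows, chosen by an adversary who has seen the anchors.

The closest earlier result that we know is due to Chen, Li, Li and Zhang~\cite{CLLZ}. In our language, they estimate well-conditioned column factors to accuracy $\epsilon$ from $\mathrm{poly}(r,1/\epsilon)$ Gaussian rank-one rows, by applying the sum-of-squares method to second and third moments. Their accuracy is limited by sampling error. In Theorem~\ref{thm:random} the number of rows does not depend on $\epsilon$, and for $k=1$ it is too small to estimate the third moment tensor in Frobenius norm.

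\subsection{Technical overview.}

The matrix $M$ gives us the row factors up to an unknown linear automorphism of $\Sym^r$, so the task is to find the PSD cone in scrambled coordinates.

For Theorem~\ref{thm:random} with $k=1$, we take one row $xx^T$ and compute the covariance of the rows that correlate with it. The top eigenspace approximates the tangent space of the rank-one matrices at $xx^T$. Projecting onto it estimates the kernels of most row factors, to constant accuracy. We then look for a linear map that makes the row factors PSD and is as small as possible on the estimated kernels. This is a semidefinite program, and we prove that its optimum is exactly a congruence $X\mapsto GXG^T$. The plan follows the spectral initialization~\cite{NJS} and the anchored convex programs~\cite{BR,GS} of phase retrieval. There, however, the vectors $g_i$ are known. For $k>1$ we initialize with third moments, which reveal the form $\tr(XYV)$, as was observed in~\cite{CLLZ} and, for quantum designs, in~\cite{Weiss}.

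For Theorem~\ref{thm:separable}, the smallest ellipsoid around the rows reveals the trace inner product, and hence the rank-one rows. Mizutani~\cite{Miz} used this ellipsoid to find anchors in the nonnegative case, where finding them solves the problem. We must also reconstruct matrix multiplication, which we do from the quadratic relations among the rank-one rows.

\subsection{Model of computation.}

As in~\cite{BDL}, we use real arithmetic and allow spectral decompositions of symmetric matrices. The input $M$ is exact. Convex programs are solved only approximately, and their cost is counted. The algorithm for $k>1$ draws one Gaussian vector; the others are deterministic.

\section{Preliminaries}

Assume $r\ge2$ and write $\Sym=\Sym^r$. We use $\|\cdot\|$ for the Euclidean (Frobenius) norm of vectors, matrices, tensors and linear maps. The spectral and nuclear norms are $\|\cdot\|_{sp}$ and $\|\cdot\|_*$. We identify $X\otimes X$ with the operator $Y\mapsto\ip XYX$. The symbol $\av$ denotes the average over $i=1,\dots,N$.

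\begin{fact}[Davis--Kahan~\cite{DK}]\label{fact:DK}
Let two symmetric operators differ by at most $\rho$ in spectral norm. Suppose a group of consecutive eigenvalues of the first is separated from its other eigenvalues by a gap $\lambda$. Then every orthonormal basis of the corresponding eigenspace of the second is, as a matrix, within spectral distance $O(\rho/\lambda)$ of an orthonormal basis of that eigenspace of the first.
\end{fact}

\begin{fact}[see~\cite{Janson}]\label{fact:gauss}
A polynomial $p$ of degree $\ell$ in independent Gaussians satisfies $\E p^4\le9^\ell(\E p^2)^2$. If $\ell\le2$ and $\E p^2\le1$, then $\E e^{|p|/K}\le2$ for an absolute constant $K$. If $g$ is standard Gaussian in $\R^r$ and $Z=(gg^T-I)/\sqrt2$, then $\E Z=0$ and
\[
\E\ip XZ^2=\|X\|^2,\qquad \E\ip XZ\ip YZ\ip VZ=\sqrt8\,\tr(XYV)\qquad(X,Y,V\in\Sym).
\]
For a uniform unit vector $u$, we have $\E(u^TXu)^2=\big((\tr X)^2+2\|X\|^2\big)/(r(r+2))$.
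\end{fact}

The next statement combines Theorems~1 and~2 of~\cite{ALPT} with the bound $\theta\ln^2(2/\theta)=O(\sqrt\theta)$.

\begin{theorem}\label{thm:ALPT}
Let $K\ge1$ and $p\le N$. Let $X_1,\dots,X_N\in\R^p$ be independent, with $\E e^{|\ip{X_i}y|/K}\le2$ for all unit $y$. Suppose $\max_i\|X_i\|\le K\sqrt p$ with probability at least $1-e^{-\sqrt p}$. Then, with probability $1-O(e^{-\Omega(\sqrt p)})$,
\[
\big\|\av(X_i\otimes X_i-\E\, X_i\otimes X_i)\big\|_{sp}=O\big(K^2\sqrt{p/N}\big),
\]
and every set $S$ of at most $\theta N$ indices satisfies $\|\frac1N\sum_{i\in S}X_i\otimes X_i\|_{sp}=O\big(K^2(\sqrt\theta+p/N)\big)$.
\end{theorem}

Now let $M$ have rank $d$. Let $\alpha_i\in\R^d$ list the coefficients of row $i$ in terms of the first $d$ linearly independent rows, and write $M_{ij}=\ip{\alpha_i}{\beta_j}$. In a factorization of size $r$ the $B_j$ span $\Sym$, so the $A_i$ satisfy the same linear relations as the rows of $M$. Hence the $\alpha_i$ do not depend on the $B_j$, and there is an isomorphism $T:\R^d\to\Sym$ with $T\alpha_i=A_i$ and $T^*B_j=\beta_j$. It suffices to approximate $T$.

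\begin{prop}\label{prop:round}
Let $\Phi:\R^d\to\Sym$ be linear, with $\|\Phi T^{-1}-\Id\|_{sp}\le\delta\le\frac12$. Let $\hat A_i$ and $\hat B_j$ be the PSD matrices nearest to $\Phi\alpha_i$ and $(\Phi^*)^{-1}\beta_j$. Then
\[
\|\hat A_i-A_i\|\le\delta\|A_i\|,\quad \|\hat B_j-B_j\|\le2\delta\|B_j\|,\quad
|M_{ij}-\ip{\hat A_i}{\hat B_j}|\le4\delta\|A_i\|\|B_j\| .
\]
\end{prop}

\begin{proof}
With $\Theta=\Phi T^{-1}$, the matrices being projected are $\Theta A_i$ and $(\Theta^*)^{-1}B_j$. We have $\|\Theta^{-1}-\Id\|_{sp}\le2\delta$, and projection onto $\Sym^r_+$ is nonexpansive. This gives the first two bounds, which imply the third.
\end{proof}

Our algorithms begin with a linear change of coordinates on the $\alpha_i$. The resulting map from $\Sym$ to $\R^d$ has a polar decomposition $UW$, with $U$ an isometry and $W$ a positive definite operator on $\Sym$. All later steps commute with isometries, so \emph{in the analysis we identify $\R^d$ with $\Sym$ through $U$}. The next proposition undoes this unknown isometry, given the symmetric trilinear form $J(X,Y,V)=\tr(XYV)$.

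\begin{prop}\label{prop:jordan}
Suppose we are given, in an unknown orthonormal basis of $\Sym$, a symmetric trilinear form $J'$ and a vector $h$ with $\|J'-J\|\le\rho$ and $\|h-xx^T\|\le\rho$. Here $x$ is some unit vector and $\rho$ is below a small absolute constant. Then in polynomial time we can compute a linear map within spectral distance $O(r\rho)$ of $X\mapsto Q^TXQ$, for some orthogonal $Q$.
\end{prop}

\begin{proof}
The form $J(xx^T,\cdot,\cdot)$ has eigenvalues $1,\frac12,0$. Every orthonormal basis of its $\frac12$-eigenspace has the form $E_a=(xe_a^T+e_ax^T)/\sqrt2$ for $2\le a\le r$, where $Q=(x,e_2,\dots,e_r)$ is orthogonal. The entries of $X$ in the basis $Q$ are
\[
X_{11}=\ip{xx^T}X,\qquad X_{1a}=\ip{E_a}X/\sqrt2,\qquad X_{ab}=2J(X,E_a,E_b)-\delta_{ab}X_{11}.
\]
Use these formulas with $h$, $J'$, and orthonormal eigenvectors of $J'(h,\cdot,\cdot)$ for the eigenvalues in $(\frac14,\frac34)$. By Fact~\ref{fact:DK}, for a suitable $Q$ each entry has error $O(\rho)\|X\|$.
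\end{proof}

\section{Factorizations from a semidefinite program}

Let $A_1,\dots,A_N\in\Sym^r_+$ span $\Sym$, put $\bar A=\av A_i$, and assume
\begin{equation}\label{eq:standing}
r/2\le\tr A_i\le2r,\qquad\|\bar A-I\|_{sp}\le1/2 .
\end{equation}
Let $P_i$ be the orthogonal projection onto $\ker A_i$. Let $C_i\in\Sym$ be an estimate of $P_i$ with $\|C_i\|_{sp}\le1$. Our main tool is the following program over linear maps $\Phi:\Sym\to\Sym$:
\begin{equation}\label{eq:sdp}
\text{minimize }\ \av\ip{C_i}{\Phi(A_i)}\quad\text{subject to }\ \Phi(A_i)\succeq0\ \ (1\le i\le N),\qquad\Phi(\bar A)=I .
\end{equation}
In terms of the unknown $\Phi T$, the program involves only the $\alpha_i$ and the $C_i$, so an algorithm can write it down.

The tuples $(\Phi(A_i))_i$ with $\Phi(\bar A)=I$ form a known affine space. In that space the feasible set has norm at most $Nr$. It also contains a ball of radius $1/4$, centered at the tuple $\big((\tr A_i/\tr\bar A)I\big)_i$. Hence the ellipsoid method~\cite{GLS} finds a feasible $\delta$-optimal point in time polynomial in $N,r$ and $\log(1/\delta)$.

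To analyze~\eqref{eq:sdp}, we first separate out the directions tangent to the congruences. Write a linear map $D:\Sym\to\Sym$ as $D(X)_{ab}=\sum_{c,e}D_{abce}X_{ce}$, with coefficients symmetric in $a,b$ and in $c,e$. Call $D$ \emph{reduced} if $\sum_bD_{abbe}=0$ for all $a,e$.

\begin{lemma}\label{lem:reduce}
Every linear $\Delta:\Sym\to\Sym$ can be written as $\Delta(X)=D(X)+KX+XK^T$, with $D$ reduced and $K\in\R^{r\times r}$.
\end{lemma}

\begin{proof}
For the map $X\mapsto KX+XK^T$, the contraction defining reducedness is the matrix $\frac12((r+2)K+(\tr K)I)$. This is an invertible linear function of $K$.
\end{proof}

Let $G$ minimize $f(G)=\av\ip{C_i}{GA_iG^T}$ over the compact set $\{G:G\bar AG^T=I\}$, and put
\[
C_i'=G^TC_iG,\qquad R=(\av C'_iA_i)\,\bar A^{-1}.
\]
These objects are used only in the analysis.

\begin{theorem}\label{thm:exact}
Suppose that, for some $\kappa\in(0,1]$:
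\begin{enumerate}
\item[(a)] $\av\|P_iKA_i\|^2\ge\kappa\|K\|^2$ for every traceless $K\in\R^{r\times r}$;
\item[(b)] $\av\ip{C'_i-R}{D(A_i)}\ge\kappa\|D\|$ for every reduced $D$ with $P_iD(A_i)P_i\succeq0$ for all $i$.
\end{enumerate}
Then $X\mapsto GXG^T$ is the unique optimum of~\eqref{eq:sdp}. For $\delta\le1$, every feasible $\delta$-optimal point lies within distance $(Nr/\kappa)^{O(1)}\sqrt\delta$ of it.
\end{theorem}

\begin{proof}
For antisymmetric $\Omega$, the matrix $G\Omega\bar A^{-1}$ is tangent at $G$ to the set $\{G:G\bar AG^T=I\}$. The derivative of $f$ in this direction is $2\ip R\Omega$, and it vanishes. So $R$ is symmetric.

Write a feasible point as $\Phi(X)=G(X+\Delta(X))G^T$. Decompose $\Delta$ as in Lemma~\ref{lem:reduce} and put $D_i=D(A_i)$. Feasibility says that
\[
F_i:=A_i+D_i+KA_i+A_iK^T\succeq0,\qquad K\bar A+\bar AK^T=-\av D_i .
\]
In particular, $P_iD_iP_i=P_iF_iP_i\succeq0$. The objective value of $\Phi$ exceeds $f(G)$ by
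\[
\av\ip{C'_i}{D_i}+2\ip R{K\bar A}=\av\ip{C'_i-R}{D_i}\ge\kappa\|D\|,
\]
where the equality uses the symmetry of $R$. Thus the optimal value is $f(G)$, and a $\delta$-optimal point has $\|D\|\le\delta/\kappa$.

It remains to bound $K$. Since $\av F_i=\bar A$, we have $\|F_i\|_{sp}\le2N$, and therefore
\[
\|P_iD_i+P_iKA_i\|^2=\tr(P_iF_i^2P_i)\le2N\tr(P_iD_iP_i).
\]
Hence $\|P_iKA_i\|\le(Nr/\kappa)^{O(1)}\sqrt\delta$ for every $i$. Adding a multiple of $I$ to $K$ does not change $P_iKA_i$, so (a) gives the same kind of bound for the traceless part of $K$. The identity $2\tr(K\bar A)=-\av\tr D_i$ then bounds $\tr K$. Taking $\delta=0$ proves uniqueness.
\end{proof}

\section{Proof of Theorem~\ref{thm:random}}

We will use $N=r^{O(1)}$ of the rows to compute matrices $C_i$ for which~\eqref{eq:standing}, (a) and (b) hold with $\kappa=r^{-O(1)}$. This will succeed with probability at least $0.995$. The $A_i$ that we use span $\Sym$ almost surely.

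The theorem then follows. We solve~\eqref{eq:sdp} and apply Proposition~\ref{prop:round} to the equivalent factorization with $A'_i=GA_iG^T$. Since $\av A'_i=I$, we have $\|B'_j\|\le\tr B'_j=\av M_{ij}\le\|M\|_\infty$. By Markov's inequality, with probability $0.999$ all $n$ rows satisfy $\|A'_i\|=O(nr)$. So accuracy $\delta=(\epsilon/nr)^{O(1)}$ suffices. None of these events involves the $B_j$.

Conjugating all the $C_i$ by one orthogonal matrix merely conjugates the solutions of~\eqref{eq:sdp}. We may therefore ignore such a rotation.

\subsection{Rank-one row factors}\label{sec:rankone}

Let $\eta>0$ be small, let $N=\lceil d/\eta\rceil$, and let $r$ be large in terms of $\eta$. In this subsection, $o(1)$ denotes a quantity bounded in absolute value by a function of $\eta$ alone that tends to $0$ with $\eta$. At the end we fix $\eta$ to be a small absolute constant, so that $N=O(r^2)$.

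We use $N+1$ rows, with factors $A_i=g_ig_i^T$ for $0\le i\le N$. Let $\varphi(t)=\min\{1,\max\{0,t-1\}\}$, and let $\tau=\tau(\eta)>0$ be the threshold chosen in Lemma~\ref{lem:spectral}. The algorithm has three steps.

\begin{enumerate}
\item Let $\bar\alpha=\av\alpha_i$ and $\Sigma=\av(\alpha_i-\bar\alpha)(\alpha_i-\bar\alpha)^T$. For $0\le i\le N$ put $z_i=\Sigma^{-1/2}(\alpha_i-\bar\alpha)$. Put $h=z_0/\|z_0\|$ and $f_i=\ip h{z_i}$.
\item Let the rows of $V\in\R^{r\times d}$ be orthonormal eigenvectors of $\av\varphi(f_i)\,z_i\otimes z_i$ for its $r$ largest eigenvalues. Put
\[
y_i=V\big(z_i+(1+(\sqrt2-1)f_i)h\big),\qquad v_i=\frac{y_i}{\max\{\|y_i\|,\tau\sqrt r\}} .
\]
\item Solve~\eqref{eq:sdp} with $C_i=I-v_iv_i^T$.
\end{enumerate}

For the analysis, put $u_i=g_i/\|g_i\|$, $Z_i=(A_i-I)/\sqrt2$ and $x=u_0$. Let $\xi_i=\ip x{g_i}$ and $t_i=\ip{xx^T}{Z_i}=(\xi_i^2-1)/\sqrt2$. The same letters without an index refer to a fresh Gaussian vector $g$. Let $H_i=H(g_i)$ be the third Hermite tensor,
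\[
H(g)_{bce}=g_bg_cg_e-\delta_{ce}g_b-\delta_{bc}g_e-\delta_{be}g_c .
\]

\begin{lemma}\label{lem:prob}
With probability $1-o(1)$, the following all hold.
\begin{enumerate}
\item[(i)] $\|g_i\|^2=(1+o(1))r$ for $0\le i\le N$.
\item[(ii)] Every affine map $\ell$ from $\Sym$ to a Euclidean space satisfies $\av\|\ell(Z_i)\|^2=(1+o(1))\,\E\|\ell(Z)\|^2$. Any $\theta N$ indices contribute at most $O(\sqrt\theta+\eta)\,\E\|\ell(Z)\|^2$ to this average.
\item[(iii)] $\|\av\varphi(t_i)Z_i\otimes Z_i-\Lambda\|_{sp}=o(1)$, where $\Lambda=\E[\varphi(t)Z\otimes Z\mid x]$.
\item[(iv)] $\|\av H_i\otimes H_i\|_{sp}=o(r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is a chi-square tail bound. The same bound gives $\Pr[\|g_i\|^2>8r]\le e^{-2r}$. With Fact~\ref{fact:gauss}, this shows that Theorem~\ref{thm:ALPT} applies, with $K=O(1)$, to the isotropic vectors $(1,Z_i)\in\R^{d+1}$. That proves (ii) for scalar $\ell$, and we sum over coordinates. For (iii), condition on $g_0$ and apply Theorem~\ref{thm:ALPT} to the vectors $\varphi(t_i)^{1/2}Z_i$.

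For (iv), we show that the Gram matrix of the $H_i$ has spectral norm $o(Nr)$. By (i), its diagonal entries are $O(r^3)=O(\eta Nr)$. Let $F$ be its off-diagonal part. The operator $\Sigma_H=\E\, H\otimes H$ is $6$ times the projection onto symmetric tensors. So $\E F_{12}^2=\tr\Sigma_H^2=O(r^3)$, and Fact~\ref{fact:gauss} gives $\E F_{12}^4=O(r^6)$. Expand $\E\tr F^4$ as a sum over closed walks of length four. A walk on four distinct indices contributes $\tr\Sigma_H^4=O(r^3)$. Each of the $O(N^3)$ other walks contributes $O(r^6)$, by H\"older's inequality. Hence
\[
\E\|F\|_{sp}^4\le O(N^4r^3+N^3r^6)=O(1/r+\eta)\,(Nr)^4,
\]
and Markov's inequality finishes the proof.
\end{proof}

From now on we assume (i)--(iv). Applying (ii) to $\ip X\cdot$ and $1+\ip X\cdot$ for unit $X$ gives $\|\av Z_i\|=o(1)$. Thus $\|\bar A-I\|=o(1)$, and~\eqref{eq:standing} holds. Part (ii) also gives $\av\ip p{g_i}^4\le4$ for every unit vector $p$. By Cauchy--Schwarz, for all real numbers $c_i$,
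\begin{equation}\label{eq:weights}
\|\av c_iA_i\|_{sp}\le2(\av c_i^2)^{1/2}.
\end{equation}

The next lemma shows that Step~2 finds most of the $u_i$ approximately, with an error that is small in every direction.

\begin{lemma}\label{lem:spectral}
For a suitable $\tau$, the following holds with probability $1-o(1)$. After a common rotation of the $v_i$ and individual sign changes,
\[
v_i=s_iu_i+w_i,\qquad\text{where}\quad\av(s_i-1)^2=o(1)\quad\text{and}\quad\|\av w_iw_i^T\|_{sp}=o(1/r).
\]
In particular, $\av\|v_i-u_i\|^2=o(1)$.
\end{lemma}

\begin{proof}
Let $\bar Z=\av Z_i$. Under our identification, $z_i=W(Z_i-\bar Z)$, where $W^{-2}$ is the empirical covariance of the $Z_i$. By (ii), $\|W-\Id\|_{sp}=o(1)$. By (i), $Z_0$ is within $o(r)$ of $rxx^T/\sqrt2$. Using (ii) again, we obtain, uniformly over unit $X$,
\begin{equation}\label{eq:white}
\av\ip X{z_i-Z_i}^2=o(1),\qquad\|h-xx^T\|=o(1),\qquad\av(f_i-t_i)^2=o(1).
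\end{equation}

Consider the operator in Step~2. By~\eqref{eq:white}, replacing $z_i$ with $Z_i$ changes it by $o(1)$ in spectral norm. The numbers $c_i=|\varphi(f_i)-\varphi(t_i)|\in[0,1]$ have average at most $\theta^2$, for some $\theta=o(1)$. At most $\theta N$ of them exceed $\theta$, so (ii) gives $\|\av c_iZ_i\otimes Z_i\|_{sp}=o(1)$. By (iii), the operator is therefore within $o(1)$ of $\Lambda$.

Choose a basis of $\R^r$ whose first vector is $x$, and let
\[
V_0X=(X_{11},\sqrt2X_{12},\dots,\sqrt2X_{1r}).
\]
The first coordinate of $V_0Z$ is $t$, and the others agree with those of $\xi g$. The entries of $Z$ outside its first row and column are centered and independent of $\xi$. So $\Lambda$ is diagonal in these coordinates. Its eigenvalue is $\E\varphi(t)t^2$ on the first row of $V_0$, is $\E\varphi(t)\xi^2$ on the other rows, and is $\E\varphi(t)$ on $\ker V_0$. Wherever $\varphi(t)>0$ we have $t^2>1$ and $\xi^2>1$. Hence the top $r$ eigenvalues exceed the rest by an absolute constant. By Fact~\ref{fact:DK}, after a rotation, $\|V-V_0\|_{sp}=o(1)$.

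Since $1+\sqrt2t_i=\xi_i^2$, we have
\[
V_0\big(Z_i+(1+(\sqrt2-1)t_i)xx^T\big)=\xi_ig_i .
\]
Comparing this with the definition of $y_i$, and using~\eqref{eq:white} and (ii), we get $y_i=\xi_ig_i+e_i$ with $\|\av e_ie_i^T\|_{sp}\le\omega$. Here $\omega=\omega(\eta)$ is positive and tends to $0$. Set $\tau=\omega^{1/4}$.

Dividing by $\max\{\|y_i\|,\tau\sqrt r\}$ gives $v_i=s_iu_i+w_i$ with $\|\av w_iw_i^T\|_{sp}\le\tau^2/r$. Change signs so that $s_i\ge0$. We have $\|v_i\|\le1$, with equality unless $\|e_i\|\ge\tau\sqrt r$ or $|\xi_i|\le3\tau$. The first alternative holds for at most $\tau^2N$ indices. By Markov's inequality, with probability $1-o(1)$ the second holds for at most $\sqrt\tau N$ indices. Finally, $|s_i-1|\le(1-\|v_i\|)+\|w_i\|$, so $\av(s_i-1)^2=o(1)$.
\end{proof}

We next show that a reduced map acts almost entirely on the kernels of the row factors, where the PSD constraints control it.

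\begin{lemma}\label{lem:normal}
Let $D$ be reduced, and put $D_i=D(A_i)$ and $\sigma^2=\av\|D_i\|^2$. Then
\[
\|D\|\le\sigma,\qquad\sigma=O(\av\|D_i\|),\qquad\av\|D_i-P_iD_iP_i\|_*^2=o(\sigma^2).
\]
\end{lemma}

\begin{proof}
By (ii), $\sigma^2=(1+o(1))(\|D(I)\|^2+2\|D\|^2)$, which gives the first claim. Also by (ii), there is an absolute constant $\theta>0$ such that any $\theta N$ indices contribute at most $\sigma^2/2$ to $\sigma^2$. Let $\nu=\av\|D_i\|$. At most $\theta N$ indices have $\|D_i\|>\nu/\theta$, and the other indices contribute at most $\nu^2/\theta$. So $\sigma^2\le2\nu^2/\theta$.

Because $D$ is reduced,
\[
(D(gg^T)g)_a=(D(I)g)_a+\sum_{b,c,e}D_{abce}H(g)_{bce}.
\]
By (iv), it follows that
\[
\av\|D_ig_i\|^2\le2\|\bar A\|_{sp}\|D(I)\|^2+o(r)\|D\|^2=o(r)\,\sigma^2 .
\]
By (i), then, $\av\|D_iu_i\|^2=o(\sigma^2)$. Since $P_i=I-u_iu_i^T$, we have $D_i-P_iD_iP_i=u_iu_i^TD_i+P_iD_iu_iu_i^T$. This matrix has nuclear norm at most $2\|D_iu_i\|$.
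\end{proof}

We can now verify the hypotheses of Theorem~\ref{thm:exact}. For traceless $K$, parts (i) and (ii) give
\begin{equation}\label{eq:K}
\av\|P_iKA_i\|^2=\av\big(\|g_i\|^2\|Kg_i\|^2-(g_i^TKg_i)^2\big)\ge(r/2-3)\|K\|^2\ge\|K\|^2 .
\end{equation}
This is (a).

For (b), we first locate $G$. It maximizes the convex function $\psi(G)=\av\ip{v_i}{Gg_i}^2$ over the matrices $G=Q\bar A^{-1/2}$ with $Q$ orthogonal. All singular values of these matrices are $1+o(1)$. By Lemma~\ref{lem:spectral}, $\psi(G)\ge\psi(\bar A^{-1/2})\ge(1-o(1))r$, and replacing $v_i$ by $u_i$ changes $\psi(G)$ by $o(r)$. Using (i) and (ii),
\[
(1-o(1))r^2\le\av(g_i^TGg_i)^2\le(1+o(1))\big((\tr G)^2+2\|G\|^2\big).
\]
After replacing $G$ by $-G$ if necessary, $\tr G\ge(1-o(1))r$, and so $\|G-I\|^2=o(r)$. Consequently the vectors $v_i'=G^Tv_i$ satisfy
\begin{equation}\label{eq:vprime}
\|v'_i\|\le2,\qquad\av\|v'_i-u_i\|^2=o(1).
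\end{equation}

Put $c_i=\ip{v'_i}{u_i}$. Half the gradient of $\psi$ at $G$ is
\[
\Gamma=\av\ip{v_i}{Gg_i}\,v_ig_i^T=\av c_is_iA_i+\av c_i\|g_i\|\,w_ig_i^T .
\]
Since $\av(c_is_i-1)^2=o(1)$, inequality~\eqref{eq:weights} shows that the first term is within $o(1)$ of $I$ in spectral norm. By Cauchy--Schwarz, the second term has spectral norm $O(\sqrt r)\,\|\av w_iw_i^T\|_{sp}^{1/2}=o(1)$. So $\|\Gamma-I\|_{sp}=o(1)$.

A maximizer of a convex function also maximizes its linearization at that point. Thus $Q$ maximizes $\ip{\Gamma\bar A^{-1/2}}{\cdot}$ over the orthogonal group, which means that $Q^T\Gamma\bar A^{-1/2}$ is PSD. Its singular values are $1+o(1)$, so it is within $o(1)$ of $I$ in spectral norm. The same is then true of $R_1:=G^T\Gamma\bar A^{-1}$.

From $G^TG=\bar A^{-1}$ we compute $C'_i=\bar A^{-1}-v'_iv_i'^T$ and $R=\bar A^{-1}-R_1$. Hence
\[
C'_i-R=P_i+(u_iu_i^T-v'_iv_i'^T)+(R_1-I).
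\]
Let $D$ be as in (b), and put $\mu=\av\|D_i\|_*$. Lemma~\ref{lem:normal} gives $\|D\|\le\sigma=O(\mu)$. We pair each of the three terms with $D_i$ and average. Since $P_iD_iP_i\succeq0$, the first term gives
\[
\av\tr(P_iD_iP_i)=\av\|P_iD_iP_i\|_*\ge\mu-o(\sigma).
\]
The second gives $o(\sigma)$, by~\eqref{eq:vprime} and Cauchy--Schwarz. The third is at most $\|R_1-I\|_{sp}\,\mu=o(\mu)$ in absolute value. So for small $\eta$,
\[
\av\ip{C'_i-R}{D_i}\ge\mu/2=\Omega(\|D\|).
\]
This is (b), and it completes the case $k=1$.

\subsection{Row factors of higher rank}

Let $1<k<r$, and let $N$ be a large constant power of $r$. Call a quantity \emph{negligible} if its norm is at most $r^{O(1)}N^{-\Omega(1)}$, with absolute implied constants. We use a bounded number of empirical averages, each with $r^{O(1)}$ entries whose summands have variance $r^{O(1)}$. By Chebyshev's inequality, with probability $0.999$ they all differ negligibly from their expectations. Together with a chi-square tail bound, this gives~\eqref{eq:standing} for large $r$.

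\paragraph{Estimating the kernels.}
Put $Z_i=\sqrt{k/2}\,(A_i-I)$. By Fact~\ref{fact:gauss}, $Z_i$ is centered and isotropic, with third moment $\sqrt{8/k}\,J$. Compute $z_i$ as in Step~1 above. Then $z_i=W(Z_i-\bar Z)$, where $W-\Id$ and $\bar Z$ are negligible. So $J'=\sqrt{k/8}\;\av z_i^{\otimes3}$ differs negligibly from $J$.

Draw a standard Gaussian $X\in\R^d$. As an element of $\Sym$, it has eigenvalues $\lambda_1>\dots>\lambda_r$ with joint density proportional to $\prod_{a<b}(\lambda_a-\lambda_b)\prod_ae^{-\lambda_a^2/2}$. Given the other eigenvalues, the density of $\lambda_1$ on $(\lambda_2,\infty)$ is an increasing function times $e^{-\lambda_1^2/2}$. The latter factor varies by a bounded ratio on the initial interval of length $1/(1+|\lambda_2|)$. Therefore
\[
\Pr[\lambda_1-\lambda_2\le s]=O\big(s(1+\E|\lambda_2|)\big)=O(sr).
\]
So with probability $1-O(1/r)$, we have $\lambda_1-\lambda_2\ge r^{-2}$ and $\|X\|\le r^2$.

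The form $J(X,\cdot,\cdot)$ has eigenvalues $(\lambda_a+\lambda_b)/2$ for $a\le b$. Its top eigenvector is $xx^T$, where $x$ is the top eigenvector of $X$. Let $h$ be the top unit eigenvector of $J'(X,\cdot,\cdot)$, with its sign chosen so that $J'(h,h,h)>0$. By Fact~\ref{fact:DK}, $h-xx^T$ is negligible. Apply the map of Proposition~\ref{prop:jordan} to $\sqrt{2/k}\,\Sigma^{-1/2}\alpha_i=WA_i$. Up to a common rotation, this yields every $A_i$ with $i\le N$ to within a negligible error $\rho$. Let $C_i$ be the projection onto the eigenvectors of this estimate for its $r-k$ smallest eigenvalues.

Let $\zeta_i$ be the least positive eigenvalue of $A_i$. It is at least $k^{-2}$ times the least squared distance from one $g_{il}$ to the span of the others. Hence $\Pr[\zeta_i\le s]\le k^2\sqrt s$. Fact~\ref{fact:DK} gives $\|C_i-P_i\|_{sp}=O(\min\{1,\rho/\zeta_i\})$. Splitting at $\zeta_i=\sqrt\rho$ and using Markov's inequality, we find that $\av\|C_i-P_i\|^2$ is negligible with probability $0.999$.

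\paragraph{Verifying the hypotheses.}
Let $A$ be one row factor and let $P$ be the projection onto its kernel. We claim that, for reduced $D$ and traceless $K$,
\begin{equation}\label{eq:pop}
\E\|PD(A)P\|^2\ge r^{-O(1)}\|D\|^2,\qquad\E\|PKA\|^2\ge r^{-O(1)}\|K\|^2 .
\end{equation}
For $k=1$ this follows from Section~\ref{sec:rankone}. Indeed, by Lemma~\ref{lem:normal} and~\eqref{eq:K}, the corresponding nonnegative empirical averages are at least $\|D\|^2/2$ and $\|K\|^2$ with probability at least $1/2$.

For general $k$, condition on $P$. The law of $A$ is rotation invariant, and the two Gram matrices of an $r\times k$ matrix have the same nonzero eigenvalues. So $A$ is distributed as $\frac1k\sum_{l=1}^r\tilde g_l\tilde g_l^T$, where the $\tilde g_l$ are independent standard Gaussians in $\ker P$. The second moment of a sum of i.i.d.\ vectors is at least that of one summand, and $\E\|\tilde g_1\|^4\ge k^2$. Thus replacing $A$ by $uu^T$, with $u$ a uniform unit vector in $\ker P$, does not increase the left sides of~\eqref{eq:pop}.

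Let $v$ be a uniform unit vector in the range of $P$, so that $(u,v)$ is a uniform orthonormal pair. The left sides of~\eqref{eq:pop} are at least $\E(v^TD(uu^T)v)^2$ and $\E(v^TKu)^2$. Put $P_u=I-uu^T$ and average over $v$, using Fact~\ref{fact:gauss}. The two quantities are at least $r^{-2}\E\|P_uD(uu^T)P_u\|^2$ and $r^{-2}\E\|P_uKu\|^2$. So~\eqref{eq:pop} follows from the case $k=1$.

The left sides of~\eqref{eq:pop} are quadratic forms in $D$ and $K$, and their empirical versions have negligibly different coefficients. So~\eqref{eq:pop} also holds with $\av$ in place of $\E$. This gives (a).

For (b), note that $0\le f(G)\le f(\bar A^{-1/2})$, and the latter is negligible. Hence $\av\tr(P_iGA_iG^T)$ is negligible, and so is $\av\|P_iGA_i\|^2$. By (a), the traceless part of $G$ is negligible. Since $G\bar AG^T=I$, the matrix $G$ differs negligibly from $\pm I$. Therefore $\av\|C'_i-P_i\|^2$ and $R=\av(C'_i-P_i)A_i\bar A^{-1}$ are negligible.

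Now let $D$ be as in (b), and put $Y_i=P_iD(A_i)P_i\succeq0$. Since $\|Y_i\|\le2r\|D\|$,
\[
\av\ip{P_i}{D(A_i)}=\av\tr Y_i\ge\frac{\av\|Y_i\|^2}{2r\|D\|}\ge r^{-O(1)}\|D\| .
\]
Replacing $P_i$ by $C'_i-R$ changes the left side by a negligible multiple of $\|D\|$. So (b) holds once $N$ is a large enough power of $r$. This completes the proof of Theorem~\ref{thm:random}. \qed

\section{Proof of Theorem~\ref{thm:separable}}

We begin with the properties of spread sets. Part 3 below uses hypercontractivity in the way that Hayakawa, Oberhauser and Lyons~\cite{HOL} do for random cubature.

\begin{lemma}\label{lem:spread}
Let $\mathcal U$ be $\gamma$-spread.
\begin{enumerate}
\item There is a probability vector $w$ on $\mathcal U$ with $\sum_uw_uq(u)=\E q$ for every quartic form $q$.
\item Every fully symmetric $4$-tensor $F$ satisfies $\max_{u\in\mathcal U}|\ip F{u^{\otimes4}}|\ge\gamma r^{-O(1)}\|F\|$.
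\item A uniform sample of $Cr^4$ unit vectors is $\frac1{324}$-spread with probability at least $1-e^{-r^4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If part 1 fails, a separating hyperplane gives a quartic $q$ with $q(u)<\E q$ on $\mathcal U$. The form $q(u)-(\E q)\|u\|^4$ then contradicts Definition~\ref{def:spread}.

For part 2, let $q(u)=\ip F{u^{\otimes4}}$ and $s=\max_{\mathcal U}|q|$. Part 1 gives $|\E q|\le s$. By Definition~\ref{def:spread}, the standard deviation of $q$ is at most $2s/\gamma$, so $\E q^2\le5s^2/\gamma^2$. On the other hand, the top Hermite component of $q(g)$ gives $\E q(g)^2\ge24\|F\|^2$. Also $\E q(g)^2=\E\|g\|^8\cdot\E q^2$, and $\E\|g\|^8=O(r^4)$.

For part 3, let $\E q=0$ and $\E q^2=1$ on the sphere. Fact~\ref{fact:gauss} and the inequality $\E\|g\|^{16}\ge(\E\|g\|^8)^2$ give $\E q^4\le9^4$. By H\"older's inequality $\E|q|\ge1/81$, so $\E\max\{q,0\}\ge1/162$. The Paley--Zygmund inequality gives $\Pr[q\ge1/324]\ge324^{-2}$. The sets $\{q\ge1/324\}$ are halfspaces in the $O(r^4)$ coordinates of $u^{\otimes4}$. By the $\epsilon$-net theorem~\cite{BEHW}, a sample of size $O(r^4+\log(1/p))$ meets all of them with probability at least $1-p$.
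\end{proof}

Since $\sum_jB_j=I$, the algorithm knows the trace functional: $\tr(T\alpha)=\sum_j\ip\alpha{\beta_j}$. It uses a small parameter $\delta>0$ and proceeds in three steps, which we analyze as we go.

\paragraph{Step 1: the inner product.}
Among positive definite quadratic forms $H$ with $H(\alpha_i)\le1$ for all $i$, compute one whose log-determinant is within $\delta$ of the maximum. This is the minimum-volume ellipsoid problem for the points $\pm\alpha_i$, and it takes time polynomial in $n$ and $\log(1/\delta)$~\cite{Kha}.

View $H$ as a form on $\Sym$ through $T$, and compare it with the positive definite form
\[
H_0(X)=\frac{(r+2)\|X\|^2-(\tr X)^2}{r+1}.
\]
The form $H_0$ is feasible, because $\|A_i\|\le\tr A_i=1$. By Fact~\ref{fact:gauss}, its bilinear form satisfies $\E H_0(X,uu^T)^2=H_0(X)/d$. So in an $H_0$-orthonormal basis, the anchors with the weights of Lemma~\ref{lem:spread} have second moment $\Id/d$. The eigenvalues $\lambda_a$ of $H$ in this basis therefore satisfy
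\[
\sum_a\lambda_a=d\sum_uw_uH(uu^T)\le d,\qquad\sum_a\ln\lambda_a\ge-\delta .
\]
Thus $\sum_a(\lambda_a-1-\ln\lambda_a)\le\delta$. Every term is nonnegative, so $\lambda_a=1+O(\sqrt\delta)$ for all $a$.

It follows that the known form $((r+1)H(X)+(\tr X)^2)/(r+2)$ equals $(1+O(\sqrt\delta))\|X\|^2$. Pass to orthonormal coordinates for it. The rows become $z_i=WA_i$, with $\|W-\Id\|_{sp}=O(\sqrt\delta)$.

\paragraph{Step 2: the rank-one rows.}
Let $S=\{i:\|z_i\|^2\ge1-\delta^{1/3}\}$. Let $\Pi'$ be the projection onto the top $\binom{r+3}4$ eigenvectors of the operator
\[
\sum_{i\in S}(z_i\otimes z_i)\otimes(z_i\otimes z_i)
\]
on $\Sym\otimes\Sym$.

For small $\delta$, the set $S$ contains the anchors, and $\|A_i\|^2\ge1-2\delta^{1/3}$ for all $i\in S$. Let $u_i$ be a top unit eigenvector of $A_i$. Its eigenvalue is at least $\|A_i\|^2$, so $\|A_i-u_iu_i^T\|^2\le1-\|A_i\|^2$. Hence $\|z_i-u_iu_i^T\|=O(\delta^{1/6})$ for $i\in S$.

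The operator above is therefore within $O(n\delta^{1/6})$ of $\sum_{i\in S}u_i^{\otimes4}\otimes u_i^{\otimes4}$. By Lemma~\ref{lem:spread}, the range of this last operator is the whole space of fully symmetric $4$-tensors, and its nonzero eigenvalues are at least $\gamma^2r^{-O(1)}$. Let $\Pi$ be the projection onto that space. Fact~\ref{fact:DK} gives
\[
\|\Pi'-\Pi\|_{sp}\le nr^{O(1)}\gamma^{-2}\delta^{1/6}.
\]

\paragraph{Step 3: the product.}
Symmetrizing the tensor $V\otimes I$ shows that
\[
6\,\ip{X\otimes Y}{\Pi(V\otimes I)}=\ip XV\tr Y+\ip YV\tr X+4J(X,Y,V).
\]
The algorithm knows $I$ to within $O(\sqrt{r\delta})$, as the vector that represents the trace functional. Solve this identity for $J$, using $\Pi'$ in place of $\Pi$, and symmetrize. The result is a form $J'$ with $\|J'-J\|\le nr^{O(1)}\gamma^{-2}\delta^{1/6}$. Apply Proposition~\ref{prop:jordan} with $h=z_i$ for any $i\in S$, and compose the resulting map with the change of coordinates from Step~1. Then apply Proposition~\ref{prop:round} to the equivalent factorization $(Q^TA_iQ,\,Q^TB_jQ)$.

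\medskip
It remains to choose $\delta$. We have $\|A_i\|\le1$. By Lemma~\ref{lem:spread}, $I/r$ is a convex combination of anchors, so $\|B_j\|\le\tr B_j\le r\|M\|_\infty$. Thus $\delta=(\epsilon\gamma/nr)^{O(1)}$ suffices. Together with part 3 of Lemma~\ref{lem:spread}, this proves Theorem~\ref{thm:separable}. \qed

\section{Open Questions}

Theorem~\ref{thm:random} uses the optimal number of random rank-one rows. Theorem~\ref{thm:separable} tolerates arbitrary further rows in unknown positions, but every spread set has $\Omega(r^4)$ elements. It would be interesting to combine the two.

\begin{quote}
Can a normalized factorization of a rank-$d$ matrix be recovered in polynomial time when only $O(r^2)$ random rank-one row factors are hidden among arbitrary ones?
\end{quote}

We have not optimized the number of rows for $k>1$. Question~\ref{q:main} also remains open when the rank of $M$ is below $r(r+1)/2$, so that part of each factor is invisible in $M$. Finally, in the spirit of the last question in~\cite{BDL}, one may ask how much noise in $M$ can be tolerated by an algorithm whose running time is polynomial in $r$.

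\begin{thebibliography}{99}\small

\bibitem{ALPT} R.~Adamczak, A.~Litvak, A.~Pajor and N.~Tomczak-Jaegermann. Sharp bounds on the rate of convergence of the empirical covariance matrix. \emph{C. R. Math.}, 349, 2011. arXiv:1012.0294.

\bibitem{AGKM} S.~Arora, R.~Ge, R.~Kannan and A.~Moitra. Computing a nonnegative matrix factorization -- provably. \emph{STOC}, 2012.

\bibitem{BR} S.~Bahmani and J.~Romberg. Phase retrieval meets statistical learning theory: a flexible convex relaxation. \emph{AISTATS}, 2017.

\bibitem{BDL} A.~Basu, M.~Dinitz and X.~Li. Computing approximate PSD factorizations. arXiv:1602.07351, 2016.

\bibitem{BEHW} A.~Blumer, A.~Ehrenfeucht, D.~Haussler and M.~Warmuth. Learnability and the Vapnik--Chervonenkis dimension. \emph{J. ACM}, 36, 1989.

\bibitem{CLLZ} S.~Chen, J.~Li, Y.~Li and A.~R.~Zhang. Learning polynomial transformations. arXiv:2204.04209, 2022.

\bibitem{DK} C.~Davis and W.~Kahan. The rotation of eigenvectors by a perturbation III. \emph{SIAM J. Numer. Anal.}, 7, 1970.

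\bibitem{DS} D.~Donoho and V.~Stodden. When does non-negative matrix factorization give a correct decomposition into parts? \emph{NIPS}, 2003.

\bibitem{survey} H.~Fawzi, J.~Gouveia, P.~Parrilo, R.~Robinson and R.~Thomas. Positive semidefinite rank. \emph{Math. Program.}, 153, 2015.

\bibitem{FMPTW} S.~Fiorini, S.~Massar, S.~Pokutta, H.~Tiwary and R.~de~Wolf. Linear vs.\ semidefinite extended formulations: exponential separation and strong lower bounds. \emph{STOC}, 2012.

\bibitem{GS} T.~Goldstein and C.~Studer. PhaseMax: convex phase retrieval via basis pursuit. \emph{IEEE Trans. Inform. Theory}, 64, 2018.

\bibitem{GPT} J.~Gouveia, P.~Parrilo and R.~Thomas. Lifts of convex sets and cone factorizations. \emph{Math. Oper. Res.}, 38, 2013.

\bibitem{GLS} M.~Gr\"otschel, L.~Lov\'asz and A.~Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.

\bibitem{HOL} S.~Hayakawa, H.~Oberhauser and T.~Lyons. Hypercontractivity meets random convex hulls: analysis of randomized multivariate cubatures. arXiv:2210.05787, 2022.

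\bibitem{Janson} S.~Janson. \emph{Gaussian Hilbert Spaces}. Cambridge University Press, 1997.

\bibitem{Kha} L.~Khachiyan. Rounding of polytopes in the real number model of computation. \emph{Math. Oper. Res.}, 21, 1996.

\bibitem{Lahat} D.~Lahat, Y.~Lang, V.~Tan and C.~F\'evotte. Positive semidefinite matrix factorization: a connection with phase retrieval and affine rank minimization. arXiv:2007.12364, 2020.

\bibitem{Miz} T.~Mizutani. Ellipsoidal rounding for nonnegative matrix factorization under noisy separability. \emph{J. Mach. Learn. Res.}, 15, 2014.

\bibitem{NJS} P.~Netrapalli, P.~Jain and S.~Sanghavi. Phase retrieval using alternating minimization. \emph{NIPS}, 2013.

\bibitem{Sh17} Y.~Shitov. The complexity of positive semidefinite matrix factorization. \emph{SIAM J. Optim.}, 27, 2017.

\bibitem{Sh18} Y.~Shitov. Matrices of bounded psd rank are easy to detect. \emph{SIAM J. Optim.}, 28, 2018.

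\bibitem{VGG} A.~Vandaele, F.~Glineur and N.~Gillis. Algorithms for positive semidefinite factorization. \emph{Comput. Optim. Appl.}, 71, 2018.

\bibitem{Weiss} M.~B.~Weiss. Characterizing quantum state-space with a single quantum measurement. arXiv:2412.13505, 2024.

\end{thebibliography}

\end{document}
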